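\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\sas}{S$\alpha$S}
\newcommand{\wh}{\widehat}

\title{Factors of sum- and max-stable stationary random fields\\ via amenable group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stationary symmetric $\alpha$-stable (\sas) or $\alpha$-Fr\'echet random field on a countable group is generated by a nonsingular action. We ask what the field, viewed only as a measure-preserving system, remembers about this action. We prove that if one such field is a factor of another, then the action of the first is amenable relative to the action of the second. For ergodic, nonamenable, malnormal actions it follows that isomorphic fields have isomorphic actions. We also characterize when one stable field is a limit of factors of independent copies of another. On an exact group, a stable field is a limit of factors of i.i.d.\ if and only if its action is amenable. On the free group of rank $k$, the Brown--Resnick field with variogram $\sigma^2|t|$ is a factor of i.i.d.\ exactly when $\sigma^2\ge 8\log(2k-1)$, and below this value the fields are pairwise nonisomorphic. The main tool is an equivariant way of attributing any rare event of a Poisson process to points of its base space. It extends a recent theorem of Fr\k{a}czyk on Bernoulli shifts.
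\end{abstract}

\section{Introduction}

A random field is sum-stable if sums of its independent copies reproduce its law up to scale, and max-stable if pointwise maxima do. Stationary fields of either kind are built from nonsingular actions of the index group (see Rosi\'nski \cite{Ros95,Ros00}, de Haan and Pickands \cite{dHP}, Kabluchko \cite{Kab} and Wang and Stoev \cite{WS}). They can also be written as functions of a Poisson process on the Maharam extension of the action (E.~Roy \cite{Roy12}). A stationary field is itself a measure-preserving dynamical system, and a basic problem is to decide which features of the nonsingular action this system retains.

The best known answer concerns ergodicity. Samorodnitsky \cite{Sam05} proved that a symmetric stable process is ergodic exactly when its flow is null. Wang, Roy and Stoev \cite{WRS} proved this for sum- and max-stable fields on $\mathbb Z^d$ and $\R^d$. Amenable index groups were treated by Avraham-Re'em \cite{AR} and Mj, Roy and Sarkar \cite{MRS}, and Avraham-Re'em and E.~Roy \cite{ARR} showed that ergodicity and weak mixing coincide for infinitely divisible fields on arbitrary groups. Stable fields on free and hyperbolic groups were studied in \cite{SR,AMR}, and P.~Roy \cite{PRoy} asked which properties of a field can be read from the von Neumann algebra of its action. Ergodicity and mixing are spectral properties. So is the hypothesis under which E.~Roy \cite{Roy09} recovers the base of a Poisson suspension. Spectral arguments cannot separate two fields whose Koopman representations are those of an i.i.d.\ field.

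Our aim is a result that needs no spectral hypothesis. We show that, on every countable group, a factor map between two stable fields forces their actions to be related: the action of the factor is amenable relative to the other one (Theorem \ref{thm:factor}). The map is only assumed measurable. The two fields may have different indices, and one may be sum-stable and the other max-stable. A converse holds after passing to limits (Theorem \ref{thm:converse}), and for malnormal actions the conclusion improves to an isomorphism of the actions (Corollary \ref{cor:rigid}). We then describe all stable fields that can be approximated by factors of independent copies of a given one (Theorem \ref{thm:linear} and Corollary \ref{cor:copies}). On exact groups, the stable fields that are limits of factors of i.i.d.\ are precisely those with amenable actions (Theorem \ref{thm:iid}). These results give a sharp phase transition for Brown--Resnick fields on free groups, and show that the variance parameter is an isomorphism invariant below it (Theorem \ref{thm:BR}). On an amenable group all actions are amenable, so the obstructions found here concern nonamenable groups only.

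The proofs rest on the following observation. A large value of a stable field is a rare event, and it is produced by a single Poisson point. If the field is a factor of some other Poisson process, we can ask which points of that process are responsible for the rare event. Theorem \ref{thm:rare} answers this question in an almost equivariant way. The idea of distributing the entropy of a rare event over the underlying coordinates is due to Fr\k{a}czyk \cite{Fra}, who carried it out for Bernoulli shifts and generalized Bernoulli shifts. The base of a general Poisson suspension has no invariant system of coordinates, and we use the Poisson--F\"ollmer process \cite{Wu,KL} instead. Bevilacqua and Bowen \cite{BB} proved that Poisson suspension preserves weak containment. Theorem \ref{thm:linear} can be viewed as a converse for stable fields. Our use of exactness follows \cite{JMPW,BB,Fra}, and the i.i.d.\ case in Theorem \ref{thm:iid} could also be derived from these three papers.

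Section \ref{sec:prelim} introduces relative amenability and proves the theorem on rare events. Section \ref{sec:factor} treats factors of \sas\ fields, and Section \ref{sec:approx} treats limits of factors. Max-stable fields are the subject of Section \ref{sec:max}, and Section \ref{sec:ex} contains two examples. The Appendix holds the proofs of the auxiliary results.

\section{Preliminaries on ergodic theory}\label{sec:prelim}

Throughout, $G$ is a countable group with identity $e$. The total variation norm of a signed measure is written $\|\cdot\|$. The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{Group actions}

A \emph{$G$-space} $(S,\mu)$ is a standard Borel space with a Borel action $s\mapsto gs$ of $G$ and a nonzero $\sigma$-finite measure whose null sets are preserved. We say that $S$ \emph{lies over} $(S',\mu')$ if there is an a.e.\ equivariant map $S\to S'$ under which null sets have null preimages. The group $G$, with counting measure and left translations, is a $G$-space. A $G$-space lies over $G$ exactly when it is a disjoint union of translates $gD$, $g\in G$, of one set $D$.

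For a kernel $m$ from $S$ to $S'$, put
\[
\Delta_g m(s):=\|m(gs)-g\,m(s)\| .
\]
We call $m$ \emph{nonsingular} if $m(\cdot,B)=0$ a.e.\ whenever $\mu'(B)=0$.

\begin{Def}\label{def:rel}
The $G$-space $S$ is \emph{amenable relative to} $S'$, written $S\preceq S'$, if there are nonsingular probability kernels $m_n$ from $S$ to $S'$ such that $\Delta_gm_n\to0$ locally in measure for every $g\in G$. It is \emph{amenable} if $S\preceq G$.
\end{Def}

The condition $S\preceq G$ is Reiter's form of amenability in the sense of Zimmer \cite{Zim,AEG,ADR}. The relative notion is modelled on those of \cite{AD,OP}. For subgroups $\Lambda$ and $\Lambda'$, the relation $G/\Lambda\preceq G/\Lambda'$ says that $G/\Lambda'$ carries a $\Lambda$-invariant mean.

\begin{Lem}\label{lem:basic}
If $S$ lies over $S'$, then $S\preceq S'$. If $S\preceq S'$ and $S'\preceq S''$, then $S\preceq S''$.
\end{Lem}

The group $G$ is \emph{exact} if for every finite $K\subset G$ and $\varepsilon>0$ there are a finite $R\subset G$ and probability measures $\xi(x)$ on $R$, $x\in G$, such that
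\begin{equation}\label{eq:exact}
\|\xi(gx)-g\,\xi(x)\|\le\varepsilon\qquad\text{for all } x\in G,\ g\in K .
\end{equation}
Amenable, linear and hyperbolic groups are exact (see Chapter 5 of \cite{BO}).

A random field $X=\{X_t\}_{t\in G}$ is a \emph{factor} of a probability-preserving $G$-space $(\Omega,\PP)$ if it has the law of $\{F(t^{-1}\omega)\}_{t\in G}$ for some measurable $F$. A stationary field is identified with the shift on its path space. This defines factors of fields, isomorphism of fields, and factors of i.i.d. \emph{Limits} of fields are always in the sense of finite-dimensional distributions. This convergence is metrizable, so a limit of limits is a limit.

\subsection{Rare events in Poisson suspensions}

Let $(E,\nu)$ be a $G$-space with $\nu$ invariant and nonatomic. Its \emph{Poisson suspension} $\Omega=\Omega(E)$ is the space of point configurations $\omega$ on $E$, with the law $\PP$ of the Poisson process of intensity $\nu$. See \cite{LP} for the Mecke formula, which we use several times.

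On $E\times\{0,1\}$ consider the measure $\zeta_\omega:=\nu\otimes\delta_0+\omega\otimes\delta_1$. Let $Z$ be the space $\Omega\times E\times\{0,1\}$ with the invariant measure $\PP(\dd\omega)\,\zeta_\omega(\dd x,\dd i)$. By the Mecke formula, removing the point $x$ from $\omega$ when $i=1$ gives an isomorphism of $G$-spaces
\begin{equation}\label{eq:Z}
Z\cong\bigl(\Omega\times E\times\{0,1\},\ \PP\otimes\nu\otimes(\delta_0+\delta_1)\bigr).
\end{equation}
For a function $u$ on $Z$ we write $[u](\omega):=\int|u(\omega,\cdot)|\,\dd\zeta_\omega$. A \emph{weight} is a measurable $u\ge0$, and it is \emph{normalized} if $[u]=1$ a.s. A normalized weight defines a nonsingular probability kernel $w$ from $\Omega$ to $E$, namely the projection of $u(\omega,\cdot)\zeta_\omega$. It satisfies
\begin{equation}\label{eq:wu}
\Delta_gw\le[u\circ g-u].
\end{equation}

\begin{Thm}[Localization of rare events]\label{thm:rare}
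There is an absolute constant $C$ with the following property. For every event $U\subset\Omega$ with $0<\delta:=\PP(U)<1/2$, there is a normalized weight $u$ such that
\begin{equation}\label{eq:rare}
\EE\bigl(\ind_{U\cap g^{-1}U}\,[u\circ g-u]\bigr)\le\frac{C\delta}{\sqrt{\log(1/\delta)}}\qquad\text{for all } g\in G .
\end{equation}
\end{Thm}

We first construct the weights. An event or a function is \emph{local} if it depends only on the restriction of $\omega$ to a set of finite measure. Let $\mathcal L$ be the class of local functions with values in a compact subinterval of $(0,\infty)$. Give the points $x\in\omega$ independent uniform arrival times $\tau_x\in(0,1)$, and put $\omega_t:=\{x\in\omega:\tau_x<t\}$. For $F\in\mathcal L$ let $F_t(\chi):=\EE F(\chi+\chi')$, where $\chi'$ is Poisson with intensity $(1-t)\nu$, and set
\[
\lambda^F_t(x):=\frac{F_t(\omega_t+\delta_x)}{F_t(\omega_t)} .
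\]
Let $\PP^F$ be the measure with density $F(\omega)/\EE F$ on the space of configurations with arrival times, and let $\EE^F$ be its expectation. Write $H(F'|F)$ for the relative entropy of $\PP^{F'}$ with respect to $\PP^F$. Under $\PP^F$, points arrive at rate $\lambda^F_t(x)\nu(\dd x)$. This is the Poisson--F\"ollmer process, and the next formula is of a well-known kind \cite{Wu,KL}.

\begin{Lem}\label{lem:entropy}
Let $\Psi(x,y):=x\log(x/y)-x+y$. For $F,F'\in\mathcal L$,
\[
H(F'|F)=\EE^{F'}\int_0^1\!\!\int_E\Psi\bigl(\lambda^{F'}_t(x),\lambda^F_t(x)\bigr)\,\nu(\dd x)\,\dd t .
\]
\end{Lem}

With $a(\lambda):=\log^+(\lambda/4)$ and $b(\lambda):=(\sqrt\lambda-1)^2$, define the weight
\begin{equation}\label{eq:uF}
\begin{aligned}
u_F(\omega,x,0)&:=\EE\Bigl(\int_0^1b(\lambda^F_t(x))\,\dd t\Bigm|\omega\Bigr), &&x\in E,\\
u_F(\omega,x,1)&:=\EE\bigl(a(\lambda^F_{\tau_x}(x))\bigm|\omega\bigr), &&x\in\omega .
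\end{aligned}
\end{equation}
The first part detects moderate changes of intensity over a large region. The second detects single points in unlikely places. The function $[u_F]$ is local and integrable. Since $\nu$ is invariant, $u_{F\circ g}=u_F\circ g$.

\begin{Lem}\label{lem:stable}
There are absolute constants $c,C$ such that for all $F,F'\in\mathcal L$,
\[
\EE^{F'}[u_F-u_{F'}]\le C\Bigl(H(F'|F)+\sqrt{H(F'|F)\,H(F'|1)}\Bigr),
\qquad \EE^{F'}[u_{F'}]\ge c\,H(F'|1).
\]
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thm:rare}]
Every event can be approximated by local ones. Replacing $U$ by $U^\circ$ changes the left-hand side of (\ref{eq:rare}) by at most $4\PP(U\triangle U^\circ)$, for every $g$ and $u$. We may therefore assume that $U$ is local. Put $L:=\log(1/\delta)$ and $F:=\ind_U+\delta$.

Let $V\subset U$ be a local event with $\PP(V)=p\delta>0$, and put $\ell:=\log(2/p)$. Take $F':=\ind_V+\kappa$ and let $\kappa\downarrow0$. The densities of $\PP^{F'}$ stay bounded and converge to that of $\PP(\cdot\,|V)$. Moreover,
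\[
H(F'|1)\to L+\log(1/p)\in[L,L+\ell],\qquad H(F'|F)\to\log\frac{2}{(1+\delta)p}\le\ell .
\]
Lemma \ref{lem:stable} and the triangle inequality give
\begin{equation}\label{eq:mass}
\EE\bigl([u_F]\bigm|V\bigr)\ge c_0L-C\bigl(\ell+\sqrt{\ell L}\bigr)
\end{equation}
with an absolute constant $c_0>0$. If also $V\subset g^{-1}U$, the same entropy bounds hold for $F\circ g=\ind_{g^{-1}U}+\delta$. Comparing both $u_F$ and $u_{F\circ g}$ with $u_{F'}$, we obtain
\begin{equation}\label{eq:defect}
\EE\bigl([u_F\circ g-u_F]\bigm|V\bigr)\le C\bigl(\ell+\sqrt{\ell L}\bigr).
\end{equation}

Apply (\ref{eq:mass}) to $V_0:=U\cap\{[u_F]<c_0L/2\}$, if this event is not null. It forces $\ell\ge cL$, so that
\[
\PP(V_0)\le2\delta e^{-cL}\le C\delta/\sqrt L .
\]
Next apply (\ref{eq:defect}) to $V=U\cap g^{-1}U$. Since $p\ell$ and $p\sqrt\ell$ are bounded and $L\ge\log2$,
\[
\EE\bigl(\ind_{U\cap g^{-1}U}[u_F\circ g-u_F]\bigr)\le C\delta\sqrt L .
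\]
Finally, let $u:=u_F/[u_F]$ where $[u_F]>0$, and let $u$ be a fixed normalized weight elsewhere. On $U\setminus V_0$ we have
\[
[u\circ g-u]\le\frac{2[u_F\circ g-u_F]}{[u_F]}\le\frac{4[u_F\circ g-u_F]}{c_0L},
\]
while $[u\circ g-u]\le2$ everywhere. The last three displays yield (\ref{eq:rare}).
\end{proof}

\section{Factors of stationary sum-stable random fields}\label{sec:factor}

Let $0<\alpha<2$. We consider nonzero stationary \sas\ fields
\begin{equation}\label{eq:rep}
\{X_t\}_{t\in G}\stackrel{\dd}{=}\Bigl\{\int_Sf_t\,\dd M_\alpha\Bigr\}_{t\in G},\qquad
f_t(s)=\epsilon(t^{-1},s)\,\rho(t^{-1},s)^{1/\alpha}f(t^{-1}s).
\end{equation}
Here $(S,\mu)$ is a $G$-space, $M_\alpha$ is an \sas\ random measure with control measure $\mu$, $f\in L^\alpha(\mu)$, $\rho(g,\cdot):=\dd(\mu\circ g)/\dd\mu$, and $\epsilon$ is a cocycle with values $\pm1$. Every stationary \sas\ field on $G$ has such a representation (see \cite{Ros95,Ros00} and, for general $G$, \cite{SR,PRoy}). If $\sup_t|f_t|>0$ a.e., we say that $X$ is \emph{generated by} $S$. This can always be arranged by discarding an invariant set. Minimality of the representation is never needed. We say that $X$ \emph{lies over} $S'$ if it is generated by a $G$-space lying over $S'$. The fields lying over $G$ are the mixed moving averages.

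Let $\eta$ be the symmetric measure on $\R\setminus\{0\}$ with $\eta(|r|>x)=x^{-\alpha}$. The \emph{Maharam extension} of $S$ is
\[
\wh S:=S\times(\R\setminus\{0\}),\qquad \wh\mu:=\mu\otimes\eta,\qquad g(s,r):=\bigl(gs,\ \epsilon(g,s)\rho(g,s)^{1/\alpha}r\bigr).
\]
The measure $\wh\mu$ is invariant, and $\wh S$ lies over $S$. Put $\wh f(s,r):=rf(s)$. The \emph{trajectory} of a point $y=(s,r)$ is $\{\wh f(t^{-1}y)\}_t=\{rf_t(s)\}_t$. The image of $\wh\mu$ under the trajectory map is the L\'evy measure of $X$, once $M_\alpha$ is suitably normalized. For finite $J\subset G$ and $v\in\R^G$, write $\|v\|_J:=\max_{t\in J}|v_t|$. We use three standard facts (see \cite{ST,Roy12}).

\begin{itemize}
\item[(F1)] $X$ is the factor of $\Omega(\wh S)$ given by $X_e=\lim_{\varepsilon\downarrow0}\sum_{y\in\omega,\,|\wh f(y)|>\varepsilon}\wh f(y)$. Adding a point to $\omega$ adds its trajectory to $X$.
\item[(F2)] For finite $J$, the measures $M^\alpha\PP(\{X_t/M\}_{t\in J}\in\cdot)$ converge, as $M\to\infty$ and on sets bounded away from the origin, to the corresponding marginal of the L\'evy measure. In particular, $\PP(\|X\|_J\ge M)=O(M^{-\alpha})$.
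\item[(F3)] \sas\ fields with spectral functions $f^n_t$ converge to $X$ if and only if $\|\sum_ta_tf^n_t\|_\alpha\to\|\sum_ta_tf_t\|_\alpha$ for every finitely supported $a$.
\end{itemize}
If $S$ lies over $G$, then so does $\wh S$. The restrictions of $\omega$ to the translates of a fundamental domain are then i.i.d., so mixed moving averages are factors of i.i.d.

\begin{Thm}\label{thm:factor}
Let $X$ be an \sas\ field generated by $S$.
\begin{itemize}
\item[(i)] If $X$ is a factor of a Poisson suspension $\Omega(E)$, then $S\preceq E$.
\item[(ii)] Let $X'$ be an S$\beta$S field generated by $S'$, where $0<\beta<2$. If $X$ is a factor of $X'$, or of a sequence of independent copies of $X'$, then $S\preceq S'$.
\item[(iii)] If $X$ is a factor of i.i.d., then $S$ is amenable.
\end{itemize}
In particular, isomorphic fields have actions that are amenable relative to each other.
\end{Thm}

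The next proposition carries almost equivariant kernels from large values of the field down to its action. It will be used again in Section \ref{sec:approx}.

\begin{Prop}\label{prop:transfer}
Let $X$ be generated by $S$, and let $S'$ be a $G$-space. Suppose that for all finite nonempty $J,K\subset G$, all $\varepsilon'>0$ and all large $M$, the following holds. The field $X$ can be realized as a factor of a probability-preserving $G$-space $(\Omega,\PP)$ that carries a nonsingular probability kernel $w$ to $S'$ with
\begin{equation}\label{eq:hyp}
\EE\bigl(\ind_{U\cap g^{-1}U}\,\Delta_gw\bigr)\le\varepsilon'M^{-\alpha},\quad g\in K,\qquad\text{where } U:=\{\|X\|_J>M\}.
\end{equation}
Then $S\preceq S'$.
\end{Prop}

\begin{proof}
We may assume that $\mu$ is a probability measure. Fix a finite $K\ni e$ and $\varepsilon>0$. Since $\sup_t|f_t|>0$ a.e., there are a finite $J$ and $R>1$ such that the set
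\[
S_0:=\Bigl\{s:\ \max_{t\in J}|f_t(gs)|\ge R^{-1}\text{ and } R^{-1}\le\rho(g,s)^{1/\alpha}\le R\text{ for all } g\in K\Bigr\}
\]
has measure at least $1-\varepsilon$. Choose $T>1$ with $2\log R/\log T\le\varepsilon$. Let $I:=\{r:2R^2M\le|r|\le2R^2TM\}$, and let $\kappa$ be the probability measure on $I$ proportional to $\dd r/|r|$. Then
\[
\kappa\le C_1M^\alpha\eta,
\]
where $C_1$ depends only on $R$, $T$ and $\alpha$. Take $\varepsilon':=\varepsilon/C_1$, and take $(\Omega,\PP)$ and $w$ from the hypothesis, with $M$ large.

Replace $\Omega$ by its relatively independent joining with $\Omega(\wh S)$ over the common factor $X$. It now also carries an equivariant Poisson process $N$ on $\wh S$ that produces $X$ as in (F1). The measure $\PP(\dd\omega)N(\omega,\dd y)$ on $\Omega\times\wh S$ is invariant and has second marginal $\wh\mu$. Disintegrate it as $Q_y(\dd\omega)\wh\mu(\dd y)$. By uniqueness, $Q_{gy}=gQ_y$ a.e. Define
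\[
k(y):=\int_\Omega w(\omega)\,Q_y(\dd\omega),\qquad m(s):=\int_Ik(s,r)\,\kappa(\dd r).
\]
These are nonsingular probability kernels to $S'$, and $\Delta_gk(y)\le\int\Delta_gw\,\dd Q_y$.

Fix $g\in K$, and put $B:=S_0\times I$ and $V:=U\cap g^{-1}U$. Note that $\wh\mu(B)\le M^{-\alpha}$. From $N(B)\le1+N(B)(N(B)-1)$, $\Delta_gw\le2$ and (\ref{eq:hyp}), we get
\[
\int_B\int_V\Delta_gw\,\dd Q_y\,\wh\mu(\dd y)=\EE\bigl(N(B)\ind_V\Delta_gw\bigr)\le\varepsilon'M^{-\alpha}+2M^{-2\alpha}.
\]
The event $V$ depends only on $X$. By the Mecke formula and (F1), the law of $X$ under $Q_y$ is its law under $\PP$, translated by the trajectory of $y$. For $y\in B$, the trajectories of $y$ and $gy$ both have $\|\cdot\|_J\ge2M$. Hence $Q_y(V^c)\le2\PP(\|X\|_J\ge M)=O(M^{-\alpha})$, uniformly for a.e.\ $y\in B$. Together these bounds give
\[
\int_{S_0}\int_I\Delta_gk(s,r)\,\kappa(\dd r)\mu(\dd s)\le C_1M^\alpha\bigl(\varepsilon'M^{-\alpha}+O(M^{-2\alpha})\bigr)=\varepsilon+O(M^{-\alpha}).
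\]

For $s\in S_0$, the map $r\mapsto\epsilon(g,s)\rho(g,s)^{1/\alpha}r$ moves $\kappa$ by at most $2\log R/\log T\le\varepsilon$ in total variation. Therefore
\[
\Delta_gm(s)\le\Bigl\|m(gs)-\int_Ik(g(s,r))\,\kappa(\dd r)\Bigr\|+\int_I\Delta_gk(s,r)\,\kappa(\dd r)\le\varepsilon+\int_I\Delta_gk(s,r)\,\kappa(\dd r).
\]
Outside $S_0$ we use $\Delta_gm\le2$. For large $M$ we obtain $\int\Delta_gm\,\dd\mu\le5\varepsilon$ for all $g\in K$. Since $K$ and $\varepsilon$ are arbitrary, $S\preceq S'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
(i) Apply Theorem \ref{thm:rare} to $U=\{\|X\|_J>M\}\subset\Omega(E)$. By (F2), the right-hand side of (\ref{eq:rare}) is $o(M^{-\alpha})$. In view of (\ref{eq:wu}), the hypothesis of Proposition \ref{prop:transfer} holds with $S'=E$.

(ii) By (F1), a sequence of independent copies of $X'$ is a factor of $\Omega(E)$ with $E=\wh{S'}\times(0,\infty)$, where $G$ acts trivially on the last coordinate. This space lies over $S'$. Now use (i) and Lemma \ref{lem:basic}.

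(iii) Every i.i.d.\ field is a factor of $\Omega(G\times(0,\infty))$, and $G\times(0,\infty)$ lies over $G$.
\end{proof}

By Theorem \ref{thm:factor} and Lemma \ref{lem:basic}, $S\preceq S'$ whenever $X$ is a factor of a stable field lying over $S'$. The converse holds up to taking limits. In its proof, and again in Section \ref{sec:approx}, we use the Mazur inequality: for probability densities $q,q'$ and $\alpha>0$,
\begin{equation}\label{eq:mazur}
\int\bigl|q^{1/\alpha}-q'^{\,1/\alpha}\bigr|^\alpha\le C_\alpha\Bigl(\int|q-q'|\Bigr)^{\alpha\wedge1}.
\end{equation}
For $\alpha\ge1$ it holds pointwise. For $\alpha<1$ it follows from the mean value theorem and H\"older's inequality.

\begin{Thm}\label{thm:converse}
If $X$ is generated by $S$ and $S\preceq S'$, then $X$ is a limit of \sas\ fields lying over $S'$.
\end{Thm}

\begin{proof}
Assume that $\mu$ is a probability measure, and let $m_n$ be as in Definition \ref{def:rel}. Take a convex combination, with positive coefficients, of all translates of the measures $\mu(\dd s)m_n(s,\dd s')$ on $S\times S'$. Its first marginal is equivalent to $\mu$, so it is equivalent to a measure of the form $\mu(\dd s)\pi_s(\dd s')$ with $\pi_s$ probability measures. With this measure, $S\times S'$ is a $G$-space lying over $S'$.

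Let $q_{n,t}(s,\cdot)$ be the density of $t\,m_n(t^{-1}s)$ with respect to $\pi_s$. Use (\ref{eq:rep}) on $S\times S'$ with the function $h^n:=f\,q_{n,e}^{1/\alpha}$ and the cocycle $\epsilon$. The measure $|h^n_t|^\alpha\mu(\dd s)\pi_s(\dd s')$ is the translate by $t$ of $|f|^\alpha\mu(\dd s)m_n(s,\dd s')$, so the spectral functions are $h^n_t=f_t\,q_{n,t}^{1/\alpha}$. On the other hand, the functions $f_t\,q_{n,e}^{1/\alpha}$ represent $X$. By (\ref{eq:mazur}) and dominated convergence,
\[
\bigl\|h^n_t-f_t\,q_{n,e}^{1/\alpha}\bigr\|_\alpha^\alpha\le C_\alpha\int_S|f_t|^\alpha(\Delta_{t^{-1}}m_n)^{\alpha\wedge1}\,\dd\mu\to0 .
\]
The result follows from (F3).
\end{proof}

Call a $G$-space $S$ \emph{malnormal} if $\{(s_1,s_2)\in S^2:s_1\ne s_2\}$ is amenable with respect to every quasi-invariant probability measure on it. For $S=G/\Lambda$ this means that $\Lambda\cap g\Lambda g^{-1}$ is amenable for all $g\notin\Lambda$. For such spaces, almost equivariant kernels converge to an equivariant map. The argument is in the spirit of the spectral gap arguments of Popa and of Chifan and Ioana \cite{CI}.

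\begin{Coro}\label{cor:rigid}
Let the stable fields $X$ and $X'$ be generated by ergodic, nonamenable $G$-spaces $S$ and $S'$.
\begin{itemize}
\item[(i)] If $S'$ is malnormal and $X$ is a factor of $X'$, then $S$ lies over $S'$.
\item[(ii)] If $S$ and $S'$ are malnormal and $X$ and $X'$ are isomorphic, then $S$ and $S'$ are isomorphic as nonsingular actions.
\end{itemize}
\end{Coro}

\begin{proof}
(i) Let $\mu$ be a probability measure, and let $m_n$ witness $S\preceq S'$. Let $D$ be the complement of the diagonal in $S'\times S'$. We claim that
\begin{equation}\label{eq:diag}
\lim_{n,k\to\infty}\int_S\bigl(m_n(s)\otimes m_k(s)\bigr)(D)\,\mu(\dd s)=0 .
\end{equation}
If not, the integrals exceed some $\varepsilon>0$ along a sequence $n_j,k_j\to\infty$. Let $p_j(s)$ be the restriction of $m_{n_j}(s)\otimes m_{k_j}(s)$ to $D$. Then $\Delta_gp_j\to0$ in measure. Choose a quasi-invariant probability measure on $D$ for which all $p_j$ are nonsingular. With this measure, $D\preceq G$. Composing kernels as in the proof of Lemma \ref{lem:basic}, we obtain subprobability kernels $q_j$ from $S$ to $G$ with $\Delta_gq_j\to0$ and $\|q_j(s)\|=\|p_j(s)\|$.

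Any weak$^*$ limit point of the functions $\|q_j(\cdot)\|$ in $L^\infty(\mu)$ is invariant. By ergodicity it is a constant, and this constant is at least $\varepsilon$. Suitable convex combinations of the $q_j$, with indices tending to infinity, have masses that converge to this constant in $L^2(\mu)$. After normalization they show that $S$ is amenable, a contradiction. This proves (\ref{eq:diag}).

Taking $n=k$ in (\ref{eq:diag}), we see that, outside a set of measure tending to zero, $m_n(s)$ has an atom $\pi_n(s)$ of mass close to one. By (\ref{eq:diag}) again, $\mu(\pi_n\ne\pi_k)\to0$. Hence there is a map $\pi:S\to S'$ with $\mu(\pi_n\ne\pi)\to0$. It is equivariant because $\Delta_gm_n\to0$. Null sets have null preimages because the $m_n$ are nonsingular.

(ii) Part (i) gives maps $\pi:S\to S'$ and $\pi':S'\to S$. The set $\{s:\pi'\pi(s)\ne s\}$ is invariant, hence null or conull. If it were conull, the map $s\mapsto(s,\pi'\pi(s))$ and malnormality would make $S$ amenable. So $\pi'\pi$ is the identity a.e., and by symmetry so is $\pi\pi'$.
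\end{proof}

\section{Approximation of stationary \sas\ fields}\label{sec:approx}

We now turn from factors to limits of factors, that is, to weak containment. Let $(E,\nu)$ be a $G$-space with an invariant measure. Put $E_\infty:=E\times(0,\infty)$, with Lebesgue measure and the trivial action on the second coordinate. The next theorem says that, for a stable field, every nonlinear approximation can be replaced by a linear one. The price is that the integrand may depend on an independent Poisson environment.

\begin{Thm}\label{thm:linear}
Let $X$ be a stationary \sas\ field, and let $\Omega=\Omega(E_\infty)$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a limit of factors of $\Omega$.
\item[(ii)] $X$ is a limit of \sas\ fields of the form
\begin{equation}\label{eq:lin}
\Bigl\{\int_{\Omega\times E_\infty}h(t^{-1}\omega,t^{-1}x)\,M_\alpha(\dd\omega,\dd x)\Bigr\}_{t\in G},
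\end{equation}
where $M_\alpha$ has the product measure as control measure and $h\in L^\alpha(\Omega\times E_\infty)$.
\end{itemize}
\end{Thm}

\begin{proof}
\emph{(i) implies (ii).} Let $X^n\to X$ be factors of $\Omega$, and let $X$ have the representation (\ref{eq:rep}). Form the space $Z$ over $E_\infty$. By (\ref{eq:Z}), and since $(0,\infty)\times\{0,1\}\cong(0,\infty)$, it is isomorphic to $\Omega\times E_\infty$. We may thus look for $h$ on $Z$.

Fix a finite $K\subset G$ and numbers $T>1$ and $M$ large. Put $\theta(v):=v\ind\{M<|v|\le TM\}$ and $U:=\{|X^n_e|>M\}$. Then $\delta:=\PP(U)\to\PP(|X_e|>M)=O(M^{-\alpha})$ as $n\to\infty$. Let $u$ be the weight given by Theorem \ref{thm:rare}, and set
\[
h:=\theta(X^n_e)\,u^{1/\alpha},\qquad h_t:=h\circ t^{-1}=\theta(X^n_t)\,(u\circ t^{-1})^{1/\alpha}.
\]
Enumerate $K$. Let $t(\omega)$ be the first $t\in K$ with $|X^n_t(\omega)|>M$, or $e$ if there is none. Let $\bar u$ be the normalized weight equal to $u\circ t(\omega)^{-1}$ above $\omega$, and put $\bar h_t:=\theta(X^n_t)\,\bar u^{1/\alpha}$. With $\gamma:=\alpha\wedge1$, it follows from (\ref{eq:mazur}), H\"older's inequality and (\ref{eq:rare}) that, for $t\in K$,
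\[
\|h_t-\bar h_t\|_\alpha^\alpha\le C(TM)^\alpha\sum_{t'\in K}\EE\bigl(\ind_{tU\cap t'U}\,[u\circ t^{-1}-u\circ t'^{-1}]^\gamma\bigr)\le\frac{C|K|\,(TM)^\alpha\,\delta}{(\log(1/\delta))^{\gamma/2}} .
\]
This bound tends to zero when $n\to\infty$ and then $M\to\infty$.

Since $\bar u$ is normalized, $\|\sum_{t\in K}a_t\bar h_t\|_\alpha^\alpha=\EE|\sum_{t\in K}a_t\theta(X^n_t)|^\alpha$. By (F2), the same iterated limit of this quantity is
\[
\int_S\int_0^\infty\Bigl|\sum_{t\in K}a_tf_t(s)\,\ind\{1<r|f_t(s)|\le T\}\Bigr|^\alpha\,\frac{\alpha\,\dd r}{r}\,\mu(\dd s).
\]
Divide by $\alpha\log T$ and let $T\to\infty$. The inner integral tends to $|\sum_ta_tf_t(s)|^\alpha$, and it is bounded by a constant multiple of $\sum_{t\in K}|f_t(s)|^\alpha$. Hence the limit is $\|\sum_ta_tf_t\|_\alpha^\alpha$. By (F3), the fields (\ref{eq:lin}) with integrands $(\alpha\log T)^{-1/\alpha}h$ approximate $X$ on $K$. Since $K$ is arbitrary, (ii) follows.

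\emph{(ii) implies (i).} It suffices to approximate a field (\ref{eq:lin}). By (F3), we may assume that $h$ vanishes outside $\Omega\times B$, where $B$ has finite measure. Discarding the Poisson points with $|r|\le\varepsilon$, we are left with approximating the field
\[
Y_t:=\sum_{(\omega,x,r)\in\Pi}r\,h(t^{-1}\omega,t^{-1}x),
\]
where $\Pi$ is Poisson on $\Omega\times E_\infty\times\{|r|>\varepsilon\}$.

The measure space $(0,\infty)$ is isomorphic to any finite disjoint union of infinite nonatomic standard $\sigma$-finite spaces. Hence $\Omega$ has as a factor an independent family $\omega^1,\dots,\omega^n,\Pi^1,\dots,\Pi^n$ of the following kind. Each $\omega^j$ has law $\PP$, and each $\Pi^j$ is Poisson on $E_\infty\times\{|r|>\varepsilon\}$ with $1/n$ times the product intensity. Put
\[
Y^n_t:=\sum_{j=1}^n\sum_{(x,r)\in\Pi^j}r\,h(t^{-1}\omega^j,t^{-1}x).
\]
For $t$ in a finite set $K$, only points with $x\in KB$ contribute. With probability $1-O(1/n)$, each $\Pi^j$ has at most one such point. The corresponding triples $(\omega^j,x,r)$ therefore converge in total variation to the restriction of $\Pi$ to $\{x\in KB\}$. Thus $Y^n\to Y$.
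\end{proof}

When $E$ is the path space of a second stable field, the theorem decides whether one field is weakly contained in the infinite power of the other.

\begin{Coro}\label{cor:copies}
Let $X'$ be a nonzero stationary S$\beta$S field, and let $E$ be $\R^G\setminus\{0\}$ with the shift and the L\'evy measure of $X'$. Then $X$ is a limit of factors of a sequence of independent copies of $X'$ if and only if it is a limit of fields of the form (\ref{eq:lin}).
\end{Coro}

For i.i.d.\ fields the criterion can be put in terms of the action alone.

\begin{Thm}\label{thm:iid}
Let $G$ be exact, and let $X$ be an \sas\ field generated by $S$. The following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a limit of factors of i.i.d.
\item[(ii)] $X$ is a limit of \sas\ mixed moving averages.
\item[(iii)] $S$ is amenable.
\end{itemize}
The equivalence of (i) and (ii), and the implication from (iii) to (ii), hold for every countable group.
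\end{Thm}

\begin{proof}
Take $E=G$ in Theorem \ref{thm:linear}. The fields (\ref{eq:lin}) then lie over $G$, so (i) implies (ii). Mixed moving averages are factors of i.i.d., so (ii) implies (i). Theorem \ref{thm:converse} with $S'=G$ shows that (iii) implies (ii).

Assume (i), and let $X^n\to X$ be factors of $\Omega(G\times(0,\infty))$. We verify the hypothesis of Proposition \ref{prop:transfer} with $S'=G$. Fix $J$, $K$ and $\varepsilon>0$, and take $R$ and $\xi$ as in (\ref{eq:exact}). For large $M$ and $n$, Theorem \ref{thm:rare} applies to $U_n:=\{\|X^n\|_J>M\}$. It gives a kernel to $G\times(0,\infty)$, whose projection to $G$ we call $w_n$. Put
\[
v_n(\omega):=\sum_{x\in G}w_n(\omega,\{x\})\,\xi(x).
\]
This is a probability measure on the finite set $R$, and $\Delta_gv_n\le\Delta_gw_n+\varepsilon$ for $g\in K$.

The stationary fields $\{(X^n_t(\omega),v_n(t^{-1}\omega))\}_{t\in G}$ are tight, because $R$ does not depend on $n$. Let $\PP$ be a subsequential limit of their laws. Its first component is $X$, and the second component at $e$ is a kernel $v$ to $G$. Put $U:=\{\|X\|_J>M\}$ and $\delta:=\PP(U)$. The function $\ind_{U\cap g^{-1}U}\Delta_gv$ is bounded and a.s.\ continuous, so
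\[
\EE\bigl(\ind_{U\cap g^{-1}U}\Delta_gv\bigr)\le\delta\Bigl(\varepsilon+\frac{C}{\sqrt{\log(1/\delta)}}\Bigr),\qquad g\in K.
\]
By (F2), $\delta=O(M^{-\alpha})$ with a constant that does not depend on $\varepsilon$. This gives (\ref{eq:hyp}), and (iii) follows.
\end{proof}

\begin{Rem}
Exactness serves only to make the kernels tight. On a nonexact group, limits of finite invariant random equivalence relations can be nonamenable \cite{JMPW}. For true factors of i.i.d., Theorem \ref{thm:factor}(iii) needs no such assumption.
\end{Rem}

\begin{Rem}
A $G$-space $S$ is amenable exactly when the von Neumann algebra $L^\infty(S)\rtimes G$ is injective \cite{AD}. On exact groups, then, being a limit of factors of i.i.d.\ is a $W^*$-rigid property of stable fields in the sense of \cite{PRoy}.
\end{Rem}

\section{Max-stable stationary random fields}\label{sec:max}

Let $\alpha>0$. An $\alpha$-Fr\'echet field \emph{generated by} $S$ is a field with
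\[
\PP(X_t\le x_t,\ t\in K)=\exp\Bigl(-\int_S\max_{t\in K}\frac{f_t^\alpha}{x_t^\alpha}\,\dd\mu\Bigr)
\]
for all finite $K$ and $x_t>0$. Here the $f_t$ are as in (\ref{eq:rep}), with $f\ge0$, $\epsilon\equiv1$ and $\sup_tf_t>0$ a.e.\ (see \cite{dHP,Kab,WS}). The fields lying over $G$ are the mixed moving maxima. The sum- and max-stable fields with the same spectral functions are different dynamical systems, so results on factors do not pass automatically from one to the other. The proofs, however, do carry over.

\begin{Thm}\label{thm:max}
All results of Sections \ref{sec:factor} and \ref{sec:approx} hold for $\alpha$-Fr\'echet fields $X$, $\alpha>0$, when \sas\ fields, stable integrals and mixed moving averages are replaced by $\alpha$-Fr\'echet fields, extremal integrals and mixed moving maxima. In both versions, the second field $X'$ may be either S$\beta$S or $\beta$-Fr\'echet.
\end{Thm}

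\begin{proof}
Let $\wh S:=S\times(0,\infty)$, with $\eta(r>x)=x^{-\alpha}$. Fact (F1) becomes $X_e=\max_{y\in\omega}\wh f(y)$, and adding a point replaces $X$ by its maximum with the trajectory of that point. Fact (F2) is unchanged, with the exponent measure as L\'evy measure. Fact (F3) holds with $\max_ta_tf_t$, $a_t\ge0$, in place of $\sum_ta_tf_t$.

The proof of Proposition \ref{prop:transfer} used (F1) only through one statement: if $\|X\|_J<M$ and we add a point whose trajectory has $\|\cdot\|_J\ge2M$, then the new field has $\|\cdot\|_J>M$. This is also true for maxima. In the remaining proofs, replace linear combinations and sums over Poisson points by maxima. The functions $h$ constructed there are nonnegative, and (\ref{eq:mazur}) holds for all $\alpha>0$. The field $X'$ enters only through (F1) and (F2).
\end{proof}

\section{Examples}\label{sec:ex}

The first example is the Brown--Resnick field \cite{KSH} on a regular tree, together with its sum-stable counterpart. The second illustrates Corollary \ref{cor:rigid}.

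\begin{Example}\label{ex:BR}
Let $G$ be the free group of rank $k\ge2$, with symmetric generating set $\Sigma$ and word length $|\cdot|$. Put $q:=2k-1$. On $\{W\in\R^G:W_e=0\}$ let $G$ act by $(gW)_t:=W_{g^{-1}t}-W_{g^{-1}}$. For $\sigma>0$, let $\mu_\sigma$ be the law under which the increments of $W$ along the edges of the Cayley tree, directed away from $e$, are independent $N(-\sigma^2/2,\sigma^2)$ variables. Multiplying $\mu_\sigma$ by $e^{W_t}$ reverses the drift on the path from $e$ to $t$. So we have a $G$-space $S_\sigma$ with $\rho(t^{-1},W)=e^{W_t}$. Let $X^\sigma$ be the \sas\ or the $\alpha$-Fr\'echet field with spectral functions
\[
f_t(W)=e^{W_t/\alpha}.
\]
In the max-stable case this is the Brown--Resnick field with variogram $\sigma^2|t|$. Put $\sigma_c:=\sqrt{8\log q}$.
\end{Example}

The spaces $S_\sigma$ are the nonsingular Gaussian actions of Arano, Isono and Marrakchi \cite{AIM}. They proved part (i) of the next lemma, and part (ii) for $\sigma^2<4\log q$. See \cite{Ber} for related results. We give a proof of both parts in the Appendix.

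\begin{Lem}\label{lem:BR}
(i) If $\sigma\ge\sigma_c$, then $S_\sigma$ lies over $G$. (ii) If $\sigma<\sigma_c$, then $S_\sigma$ is not amenable.
\end{Lem}

\begin{Thm}\label{thm:BR}
\leavevmode
\begin{itemize}
\item[(i)] If $\sigma\ge\sigma_c$, then $X^\sigma$ is a factor of i.i.d. If $\sigma<\sigma_c$, it is not even a limit of factors of i.i.d.
\item[(ii)] If $\sigma<\sigma_c$ and $\tau>\sigma$, then $X^\sigma$ is not a limit of factors of independent copies of $X^\tau$. In particular, the fields $X^\sigma$, $0<\sigma<\sigma_c$, are pairwise nonisomorphic.
\end{itemize}
\end{Thm}

\begin{proof}
Free groups are exact, so (i) follows from Lemma \ref{lem:BR} and Theorems \ref{thm:iid} and \ref{thm:max}. This also gives (ii) for $\tau\ge\sigma_c$.

Let $\sigma<\tau<\sigma_c$, and suppose that $X^\sigma$ is a limit of factors of copies of $X^\tau$. By Theorem \ref{thm:linear} with $E=\wh S_\tau$, it is a limit of stable fields lying over $S_\tau$. Let $h^n_t$ be their spectral functions. Define $\kappa>0$ by $\tau^2+\kappa^2=\sigma_c^2$. Pass to the product with $S_\kappa$, and use the spectral functions $h^n_t\,e^{W'_t/\alpha}$, $W'\in S_\kappa$.

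The new fields lie over $S_\tau\times S_\kappa$. This space lies over $S_{\sigma_c}$ through $(W,W')\mapsto W+W'$, and hence over $G$. So the new fields are factors of i.i.d. For fixed $W'$, apply (F3) with the coefficients $a_te^{W'_t/\alpha}$, and then integrate over $W'$ using dominated convergence. This shows that the new fields converge to the field with spectral functions $e^{(W_t+W'_t)/\alpha}$, where $W\in S_\sigma$. That field is $X^{\sigma'}$ with $\sigma'^2=\sigma^2+\kappa^2<\sigma_c^2$, which contradicts (i).
\end{proof}

\begin{Rem}
The transition at $\sigma_c$ cannot be seen in the spectrum. Let $A:=\{(W,r):|\alpha\log|r||\le R\}\subset\wh S_\sigma$. Then
\[
\wh\mu(A\cap tA)\le C\mu_\sigma(|W_t|\le2R)\le C\,\EE e^{W_t/2}=Ce^{-\sigma^2|t|/8},
\]
which is square summable when $\sigma^2>4\log q$. In that range $L^2(\wh S_\sigma)$ embeds in a multiple of the regular representation. By the chaos decomposition, so does the Koopman representation of $X^\sigma$ on centered functions. A Gaussian field with square summable covariances is a moving average of i.i.d.\ variables. In contrast, for $4\log q<\sigma^2<8\log q$ the fields $X^\sigma$ are pairwise nonisomorphic and none is a limit of factors of i.i.d.
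\end{Rem}

\begin{Example}
Let $G$ be a lattice in $\mathrm{SL}_3(\R)$, and let $S'$ be the real projective plane with the rotation-invariant measure. Let $X'$ be the sum- or max-stable field with spectral functions $\|t^{-1}v\|^{-3/\beta}$, where $v$ is a unit vector. The action is ergodic, and it is nonamenable because the stabilizer of a point in $\mathrm{SL}_3(\R)$ is nonamenable \cite{Zim}. The pairs of distinct points form a homogeneous space of $\mathrm{SL}_3(\R)$ with solvable stabilizers. The action of $G$ on it is therefore amenable for every quasi-invariant measure \cite{ADR}, and $S'$ is malnormal.

By Corollary \ref{cor:rigid}, if a stable field generated by an ergodic $G$-space $S$ is a factor of $X'$, then either $S$ is amenable or $S$ maps equivariantly to the projective plane. Among ergodic, nonamenable, malnormal actions, the projective action is determined by the isomorphism class of $X'$.
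\end{Example}

\appendix
\section{Appendix: Proofs of auxiliary results}

\subsection{Proof of Lemma \ref{lem:basic}}
For the first claim, take point masses at the values of the equivariant map. For the second, let $\mu$ be a probability measure. Let $m$ and $m'$ be nonsingular kernels from $S$ to $S'$ and from $S'$ to $S''$, and put $mm'(s):=\int m'(s')\,m(s,\dd s')$. This kernel is nonsingular, and
\[
\Delta_g(mm')(s)\le\Delta_gm(s)+\int_{S'}\Delta_gm'(s')\,m(s,\dd s').
\]
Given finitely many $g$, first choose $m$ so that the first term is small in $L^1(\mu)$. The finite measure $\int m(s)\,\mu(\dd s)$ is absolutely continuous with respect to $\mu'$. We can therefore choose $m'$ so that the second term is also small. \qed

\subsection{Proof of Lemma \ref{lem:entropy}}
Normalize so that $\EE F=\EE F'=1$. All functions below are bounded and depend only on the points in a fixed set of finite measure, so differentiation under the integral signs is justified. Write $D_x\Phi(\chi):=\Phi(\chi+\delta_x)-\Phi(\chi)$. Then $\partial_tF_t=-\int D_xF_t\,\nu(\dd x)$, and likewise for $F'_t$.

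Put $\Phi_t:=F'_t\log(F'_t/F_t)$, and abbreviate $\lambda=\lambda^F_t(x)$ and $\lambda'=\lambda^{F'}_t(x)$. At the configuration $\omega_t$,
\begin{align*}
\partial_t\Phi_t&=-\int_E\bigl\{(\lambda'-1)\Phi_t+F'_t\,(\lambda'-\lambda)\bigr\}\,\nu(\dd x),\\
D_x\Phi_t&=(\lambda'-1)\Phi_t+F'_t\,\lambda'\log(\lambda'/\lambda).
\end{align*}
Therefore
\[
\frac{\dd}{\dd t}\EE\Phi_t(\omega_t)=\EE\Bigl(\partial_t\Phi_t+\int_ED_x\Phi_t\,\nu(\dd x)\Bigr)(\omega_t)=\EE\Bigl(F'_t(\omega_t)\int_E\Psi(\lambda',\lambda)\,\nu(\dd x)\Bigr).
\]
We have $\Phi_0(\omega_0)=0$, $\EE\Phi_1(\omega_1)=H(F'|F)$ and $F'_t(\omega_t)=\EE(F'(\omega)\,|\,\omega_t)$. Integrating over $t$ completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:stable}}
We begin with two elementary inequalities. For $x,y>0$,
\begin{align}
|b(x)-b(y)|+x\,|a(x)-a(y)|&\le C\Bigl(\Psi(x,y)+\sqrt{\Psi(x,y)\Psi(x,1)}\Bigr),\label{eq:el1}\\
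b(x)+x\,a(x)&\ge c\,\Psi(x,1).\label{eq:el2}
\end{align}
Recall that $(\sqrt x-\sqrt y)^2\le\Psi(x,y)$, and in particular $b(x)\le\Psi(x,1)$. The first term in (\ref{eq:el1}) is at most $|\sqrt x-\sqrt y|\,(2\sqrt{b(x)}+|\sqrt x-\sqrt y|)$, which is of the required form. The second term is at most $x|\log(y/x)|$. If $z:=y/x\notin[1/2,2]$, then $|\log z|\le C(z-1-\log z)$, so this is at most $C\Psi(x,y)$. If $z\in[1/2,2]$ and $a(x)\ne a(y)$, then $x>2$. In that case $x\le Cb(x)$, and
\[
x|\log z|\le C\sqrt x\,|\sqrt x-\sqrt y|\le C\sqrt{\Psi(x,1)\Psi(x,y)}.
\]
This proves (\ref{eq:el1}). The two sides of (\ref{eq:el2}) are continuous and positive for $x\ne1$. They are of the same order as $x\to0$, $x\to1$ and $x\to\infty$, which proves (\ref{eq:el2}).

For measurable $\varphi\ge0$, the Mecke formula gives
\begin{align*}
\EE\Bigl(F'(\omega)\sum_{x\in\omega}\varphi(\omega_{\tau_x},x,\tau_x)\Bigr)
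&=\int_0^1\!\!\int_E\EE\bigl(F'_t(\omega_t+\delta_x)\,\varphi(\omega_t,x,t)\bigr)\,\nu(\dd x)\,\dd t\\
&=\EE\Bigl(F'(\omega)\int_0^1\!\!\int_E\lambda^{F'}_t(x)\,\varphi(\omega_t,x,t)\,\nu(\dd x)\,\dd t\Bigr).
\end{align*}
The density of $\PP^{F'}$ depends on $\omega$ alone. So (\ref{eq:uF}), Jensen's inequality and the last identity yield, with $\lambda$ and $\lambda'$ as above,
\begin{align*}
\EE^{F'}[u_F-u_{F'}]&\le\EE^{F'}\int_0^1\!\!\int_E\bigl(|b(\lambda')-b(\lambda)|+\lambda'|a(\lambda')-a(\lambda)|\bigr)\,\dd\nu\,\dd t,\\
\EE^{F'}[u_{F'}]&=\EE^{F'}\int_0^1\!\!\int_E\bigl(b(\lambda')+\lambda'a(\lambda')\bigr)\,\dd\nu\,\dd t .
\end{align*}
Now apply (\ref{eq:el1}), (\ref{eq:el2}), the Cauchy--Schwarz inequality and Lemma \ref{lem:entropy}, noting that $\lambda^F\equiv1$ for $F\equiv1$. \qed

\subsection{Proof of Corollary \ref{cor:copies}}
By Theorem \ref{thm:linear}, it suffices to show that $\Omega(E_\infty)$ and a sequence $X'^{(1)},X'^{(2)},\dots$ of independent copies of $X'$ have the same limits of factors. Summing the points over unit intervals of $(0,\infty)$, as in (F1), exhibits the sequence as a factor of $\Omega(E_\infty)$.

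For the converse, let $\mathcal C$ be the class of bounded continuous functions $\varphi(x,u)$ on $E\times(0,\infty)$ of the following kind: for some finite $J$, the function depends only on $u$ and $\{x_t\}_{t\in J}$, and it vanishes when $\|x\|_J$ is small or $u$ is large. This class is $G$-invariant, and the integrals $\omega(\varphi)$, $\varphi\in\mathcal C$, generate the $\sigma$-field of $\Omega(E_\infty)$. Every factor is therefore a limit of factors $\{F(t^{-1}\omega)\}_t$ in which $F$ is a bounded continuous function of finitely many $\omega(\varphi)$.

In such a factor, replace $\omega$ by
\[
\omega^{(n)}:=\sum_{j\ge1}\delta_{(n^{-1/\beta}X'^{(j)},\,j/n)} .
\]
The result is a factor of the sequence of copies. By (F2) and the Poisson limit theorem for regularly varying samples (Proposition 3.21 in \cite{Res}), finitely many $\omega^{(n)}(\varphi)$ converge jointly in law to the corresponding $\omega(\varphi)$. So these factors converge to $\{F(t^{-1}\omega)\}_t$. \qed

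\subsection{Proof of Lemma \ref{lem:BR}}
(i) Put $M_n:=\sum_{|t|=n}e^{W_t/2}$, so that $\EE M_n=2k\,q^{n-1}e^{-\sigma^2n/8}$. If $\sigma>\sigma_c$, then $\sum_n\EE M_n<\infty$. If $\sigma=\sigma_c$, then $M_n$ is a sum of $2k$ multiples of the additive martingale of a branching random walk at its critical parameter, and this martingale tends to zero a.s.\ by Biggins's theorem \cite{Lyo}. In both cases $W_t\to-\infty$ a.s.\ as $|t|\to\infty$. So $W$ attains its maximum, and a.s.\ at a single vertex. The location of the maximum is an equivariant map to $G$.

(ii) We first show that every amenable $G$-space $(E,\nu)$ with $\nu$ invariant satisfies
\begin{equation}\label{eq:forest}
\sum_{g\in\Sigma}\nu(B\cap g^{-1}B)\le2\nu(B)\qquad\text{whenever }\nu(B)<\infty .
\end{equation}
A finite forest has fewer edges than vertices. Applying this to level sets, we see that every summable $\varphi\ge0$ on $G$ satisfies
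\[
\sum_{x\in G}\sum_{g\in\Sigma}\min\{\varphi(x),\varphi(gx)\}\le2\sum_{x\in G}\varphi(x).
\]
Let $m_n$ witness $E\preceq G$. Take $\varphi(x):=\ind_B(xy)\,m_n(xy,\{x\})$, integrate over $y\in E$, and use the invariance of $\nu$. This gives
\[
\sum_{g\in\Sigma}\int_{B\cap g^{-1}B}\bigl(1-\tfrac12\Delta_gm_n\bigr)\,\dd\nu\le2\nu(B),
\]
and (\ref{eq:forest}) follows as $n\to\infty$.

Let $\sigma<\sigma_c$. By Lemma \ref{lem:basic}, it suffices to violate (\ref{eq:forest}) in $\wh S_\sigma$. Attach to $y=(W,r)$ the heights $H_t:=\alpha\log|r|+W_t$. The action translates the height function along the tree.

Consider a vertex other than $e$, with height in $[-1,1]$. The expected number of its descendants in generation $n$ with heights in $[-1,1]$ is at least $c\,n^{-1/2}q^ne^{-\sigma^2n/8}$, uniformly in the starting height. Since $qe^{-\sigma^2/8}>1$, we can fix $n$ so that this is at least $3$. We can then fix $R\ge1$ so that the expectation is still at least $2$ when we also require the connecting path to stay in $[-R,R]$. The number $\xi$ of these descendants is at most $q^n$. By convexity,
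\[
\EE z^\xi\le1-2q^{-n}(1-z^{q^n})\le z
\]
for some $z<1$ that does not depend on the starting height. Iterating, we find that with probability at least $1-z$ the vertex starts an infinite descending ray along which $|H|\le R$.

Let $B$ be the set of $y$ for which $e$ lies on a bi-infinite geodesic along which $|H|\le R$. Then $\wh\mu(B)\le\wh\mu(|H_e|\le R)<\infty$. Every $y\in B$ has $gy\in B$ for at least two $g\in\Sigma$. On a set of positive measure, $e$ and three of its neighbors have heights in $[-1,1]$, and each of these neighbors starts a ray as above. Such $y$ belong to $B$ and have $gy\in B$ for at least three $g\in\Sigma$. Hence (\ref{eq:forest}) fails. \qed

\end{document}
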